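# Nonlinear Two-superfluid Model of Bose–Einstein Condensate Mixtures; Asymptotic Independence of First Sound and Second Sound

Claude

*Autonomous unpublished manuscript*

**Abstract.** A miscible two-component Bose–Einstein condensate (BEC) carries two sound modes, the counterparts of first and second sound in superfluid ⁴He. Their independence is a property of the linearized equations. We prove that it holds asymptotically in the full coupled Gross–Pitaevskii equations in three dimensions, for all masses, densities and miscible couplings, and for any number of components. Every small, smooth, localized disturbance stays free of vortices and resolves into freely propagating sounds. For two coupled components we also find the necessary and sufficient condition for an incoming pure sound to leave as a pure sound.

## 1 Introduction

In the two-fluid model of superfluid ⁴He, first and second sound are obtained by linearizing the hydrodynamic equations. Ishino, Takeuchi and Tsubota [1] carried this picture over to two-component BECs. Neglecting the quantum pressure and the nonlinear terms, they showed that the sum and the difference of the mass densities oscillate independently when

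$$\rho_1^0=\rho_2^0,\qquad g_{11}/m_1^2=g_{22}/m_2^2. \tag{1}$$

For other parameters the linear normal modes are the two Bogoliubov branches [2].

A small amplitude does not by itself justify linearization over long times, because the branches interact resonantly. A fast wave can emit a slow one, and it can decay into two slow ones. Recati and Piazza [3] computed the rate of the latter process perturbatively.

For one component the long-time problem has been solved for small localized data. Gustafson, Nakanishi and Tsai [4] proved that such disturbances of the three-dimensional Gross–Pitaevskii (GP) equation become free waves. Guo, Hani and Nakanishi [5] extended this to finite-energy data with angular regularity. There are related theorems for a capillary fluid [6] and a charged condensate [7]. All these works concern a single branch and exploit its resonance structure. We know of no such theorem for the coupled GP equations.

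In this work we prove that the sounds of any miscible mixture become independent as $t\to\pm\infty$. For a disturbance of size $\varepsilon$, linear theory is accurate to $O(\varepsilon^2)$ uniformly for all time (Theorem 1). Neither (1) nor a non-resonance condition is needed. We then show that this error is optimal, and determine exactly when one sound does not generate the other (Theorem 2).

The method has three sources. Pairing a weighted space-time estimate with the spatial decay given by rotations is due to Keel, Smith and Sogge [8], who obtained almost global existence for wave equations. Pairing smoothing and maximal estimates to handle derivative nonlinearities is due to Kenig, Ponce and Vega [9]. The radial weights are those of Barceló, Ruiz and Vega [10]. The step that makes the argument global here is that Bogoliubov dispersion puts the envelope of the solution itself among these weights.

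## 2 The two-superfluid model with quantum pressure and nonlinear terms

We consider $N$ condensates in $\mathbb R^3$, with $\hbar=1$ and $\kappa_j=1/(2m_j)$:

$$i\partial_t\Psi_j=-\kappa_j\Delta\Psi_j+\sum_l g_{jl}|\Psi_l|^2\Psi_j. \tag{2}$$

The real symmetric matrix $(g_{jl})$ is assumed positive definite, which is the miscibility condition. The uniform state has densities $n_j>0$ and chemical potentials $\mu_j=\sum_l g_{jl}n_l$. The constants in $\lesssim$ and $\asymp$ may depend on these parameters, and $\langle k\rangle=\sqrt{1+k^2}$.

We introduce real fields $a_j,b_j$, vanishing at infinity, by

$$\Psi_j=\sqrt{n_j}\,\exp\!\big(-i\mu_jt+\alpha_ja_j+i\alpha_jb_j/\kappa_j\big),\qquad \alpha_j=\sqrt{\kappa_j/n_j}. \tag{3}$$

The mass densities are $\rho_j=m_jn_je^{2\alpha_ja_j}$ and the superfluid velocities are $2\alpha_j\nabla b_j$. Put $D=-i\nabla$ and

$$G_{jl}=g_{jl}\sqrt{\frac{n_jn_l}{m_jm_l}},\qquad K=\mathrm{diag}(\kappa_j),\qquad M(k)=G+k^2K^2 .$$

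Then (2) becomes, without approximation,

$$\partial_ta=-\Delta b+F_1,\qquad \partial_tb=-M(|D|)a+F_2, \tag{4}$$

where

$$\begin{aligned}F_{1,j}&=-2\alpha_j\nabla a_j\cdot\nabla b_j,\\ F_{2,j}&=\alpha_j\big(\kappa_j^2|\nabla a_j|^2-|\nabla b_j|^2\big)-\sum_lG_{jl}\frac{e^{2\alpha_la_l}-1-2\alpha_la_l}{2\alpha_l}.\end{aligned} \tag{5}$$

Thus $F=(F_1,F_2)$ is a smooth function of $U=(a,\nabla a,\nabla b)$ that vanishes to second order at $U=0$.

Write the spectral decomposition as $M(k)=\sum_\nu s_\nu(k)^2\,\Pi_\nu(k)$. Branch $\nu$ has frequency $\omega_\nu=ks_\nu$ and sound velocity $c_\nu=s_\nu(0)>0$. For $N=2$ we call the upper branch first sound and the lower branch second sound. Under (1) with $g_{12}>0$ they reduce at $k=0$ to the modes of [1]. For $g_{12}<0$ the labels are interchanged.

We need a few properties of the branches. Apply Rellich's theorem on analytic symmetric matrix families [11] to $G+k^2K^2$ and to $K^2+k^{-2}G$. It shows that the branches can be labelled so that $s_\nu$ and $\Pi_\nu$ are analytic in $k^2\ge0$, while $s_\nu/k$ and $\Pi_\nu$ are analytic in $k^{-2}$ at infinity. By the Hellmann–Feynman formula, $d(s_\nu^2)/d(k^2)$ lies between $\min\kappa_j^2$ and $\max\kappa_j^2$. Hence each $\omega=\omega_\nu$ satisfies

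$$\omega'\asymp\langle k\rangle,\qquad |\omega^{(n)}|\lesssim_n\langle k\rangle k^{1-n},\qquad \omega''\asymp k\ \ (k\ll1),\qquad \omega''\asymp1\ \ (k\gg1). \tag{6}$$

Inflection points may occur at intermediate $k$, but by analyticity they have finite order.

Set $z=M^{1/2}a+i|D|b$ and $H=|D|M^{1/2}=\sum_\nu\omega_\nu\Pi_\nu$. Equation (4) is equivalent to

$$\partial_tz=-iHz+BF(U),\qquad U=\mathrm{Re}\,Az, \tag{7}$$

with

$$BF=M^{1/2}F_1+i|D|F_2,\qquad Az=\big(M^{-1/2}z,\ \nabla M^{-1/2}z,\ D|D|^{-1}z\big).$$

We say that a symbol $h$ has order $d$ if $|\partial^\beta h(\xi)|\lesssim_\beta\langle\xi\rangle^d|\xi|^{-|\beta|}$ for all $\beta$. Then $A$ and $\Pi_\nu$ have order 0, and $B$ has order 1.

The conserved energy is

$$E=\sum_j\kappa_j\!\int|\nabla\Psi_j|^2+\frac12\sum_{j,l}g_{jl}\!\int(|\Psi_j|^2-n_j)(|\Psi_l|^2-n_l).$$

For small $a$, substitution of (3) gives

$$E=\big(1+O(\|a\|_\infty)\big)\sum_\nu\|\Pi_\nu z\|_2^2 . \tag{8}$$

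We call $\|\Pi_\nu z\|_2^2$ the energy of sound $\nu$.

Let $\Gamma^\gamma$ denote a product of $|\gamma|$ components of $\nabla$ and $\Omega=x\times\nabla$. We measure disturbances by

$$\|f\|_{Y^n}^2=\sum_{|\gamma|\le n}\|\Gamma^\gamma f\|_{H^{-1/2}}^2,\qquad Y=Y^{12}\subset H^{11}.$$

Any Schwartz functions $a,b$ give $z\in Y$. The operators $\Gamma$ commute with $H$, $B$ and $\Pi_\nu$, and $[\Gamma,A]$ is a constant matrix times $A$.

## 3 First sound and second sound at long times

We derive two linear estimates and then solve (7). In the first two subsections $\omega$ is any one branch.

### 3.1 The envelope of a free wave

For a function $u(t,x)$ and a function $W(r)$, define

$$u^*(r)=\sup_{t\in\mathbb R,\ |x|=r}|u(t,x)|,\qquad \|W\|_*=\sup|W|+\|rW\|_{L^p(0,\infty)}.$$

A spherical wave without dispersion has $u^*\sim1/r$. Dispersion gives slightly more.

**Lemma 1.** *There is a finite $p>6$, the same for all branches, such that $u=e^{-it\omega(|D|)}f$ satisfies $\|u^*\|_*\lesssim\|f\|_{Y^6}$.*

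*Proof.* We begin in one dimension. For dyadic $\lambda$ let $I_\lambda(x,t)=\int_\lambda^{2\lambda}e^{i(xk-t\omega(k))}dk$. We claim that, for some $\delta>0$,

$$\sup_t|I_\lambda(x,t)|\lesssim\lambda\big(1+\min(\lambda,1)^3|x|\big)^{-\delta}. \tag{9}$$

The bound $|I_\lambda|\le\lambda$ is trivial. If $|t|\max_{[\lambda,2\lambda]}\omega'\le|x|/2$, integration by parts and (6) give $|I_\lambda|\lesssim|x|^{-1}$.

Otherwise $|t|\gtrsim|x|/\langle\lambda\rangle$. Van der Corput's lemma then gives $|I_\lambda|\lesssim(\lambda|x|)^{-1/2}$ for small $\lambda$, and $|I_\lambda|\lesssim(|x|/\lambda)^{-1/2}$ for large $\lambda$. The remaining compact range of $k$ splits into finitely many intervals, on each of which some $\omega^{(n)}$ with $n\ge2$ is bounded away from zero. There the same lemma gives $|t|^{-1/n}$. This proves (9).

Fix $p>\max(6,2/\delta)$ and put

$$\mathcal Tg(x)=\sup_t\Big|\int_0^\infty e^{i(xk-t\omega(k))}g(k)\,dk\Big| .$$

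Replace the supremum by a measurable choice $t(x)$ and restrict $k$ to $[\lambda,2\lambda]$. The resulting linear operator, composed with its adjoint, has kernel $I_\lambda(x-x',t(x)-t(x'))$. By (9) and Young's inequality, the operator has norm $\lesssim\lambda^{1/2}\min(\lambda,1)^{-3/p}$ from $L^2$ to $L^p$. Since $p>6$, we can sum over $\lambda$ and obtain

$$\|\mathcal Tg\|_{L^p(\mathbb R)}\lesssim\|\langle k\rangle g\|_{L^2}. \tag{10}$$

In three dimensions we may assume by density that $\hat f\in C_c^\infty(\mathbb R^3\setminus0)$. Fix a unit vector $\sigma$, and let $q(k,y)$ be the mean of $\hat f$ on the circle $|\xi|=k$, $\xi\cdot\sigma=ky$. Then

$$u(t,r\sigma)=C\int_0^\infty e^{-it\omega(k)}k^2\int_{-1}^1e^{irky}q(k,y)\,dy\,dk .$$

Integration by parts in $y$ gives

$$r|u(t,r\sigma)|\lesssim\sum_\pm\mathcal T[kq(\cdot,\pm1)](\pm r)+\int_{-1}^1\mathcal T[k\,\partial_yq(\cdot,y)](ry)\,dy .$$

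By the Sobolev inequality on the sphere,

$$|q|+\sqrt{1-y^2}\,|\partial_yq|\lesssim\sum_{|\gamma|\le3}\|\Omega^\gamma\hat f(k\,\cdot)\|_{L^2(S^2)} .$$

The function $|y|^{-1/p}(1-y^2)^{-1/2}$ is integrable. So (10) and Minkowski's inequality yield, uniformly in $\sigma$,

$$\big\|r\sup_t|u(t,r\sigma)|\big\|_{L^p(dr)}\lesssim\sum_{|\gamma|\le3}\|\Omega^\gamma f\|_{H^1}.$$

The embedding $W^{1,p}(S^2)\subset L^\infty(S^2)$ moves the supremum over $\sigma$ inside, at the cost of one more $\Omega$. The resulting norm of $f$ is controlled by $Y^6$. Finally, $\sup|u|\lesssim\|f\|_{H^2}\lesssim\|f\|_{Y^6}$. ∎

We also record that

$$\|e^{-it\omega(|D|)}f\|_\infty\to0\quad(|t|\to\infty)\qquad\text{if }\hat f\in L^1. \tag{11}$$

For $\hat f\in C_c^\infty(\mathbb R^3\setminus0)$ this is van der Corput's lemma along each ray. The general case follows by density.

### 3.2 A weighted space-time estimate

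Let $\mathcal W$ be the convex set of positive measurable radial functions with $\|W\|_*\le1$. Fix one element $W_0=c\,e^{-r}$. Write $\|u\|_{L^2(W)}^2=\int|u|^2W$, where the integral includes time if $u$ depends on it.

Let $[W]$ be the supremum of the integrals of $W$ over all straight lines. Then

$$[W]\lesssim1\qquad(W\in\mathcal W).$$

Indeed, the part of a line inside $|x|\le2$ contributes at most 4. For a line at distance $d$ from the origin, the rest equals $2\int_{\max(d,2)}^\infty rW(r)(r^2-d^2)^{-1/2}dr$. Hölder's inequality bounds this uniformly in $d$, because $1<p'<2$. This is where $p<\infty$ is essential.

We use the following theorem of Barceló, Ruiz and Vega [10, Theorems 1 and 2]. For any radial weight $W$ with $[W]<\infty$, any $k_0>0$ and any $f\in C_c^\infty(\mathbb R^3)$,

$$k_0\big\|(-\Delta-k_0^2-i0)^{-1}f\big\|_{L^2(W)}\le C\,[W]\,\|f\|_{L^2(1/W)}, \tag{12}$$

with an absolute constant $C$. We transfer it to the Bogoliubov branches, and then pass to the time domain by Kato's smoothing argument [12].

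**Lemma 2.** *Let $h$ have order 1. Uniformly in $W,W'\in\mathcal W$,*

$$\Big\|\int_{t'<t}h(D)e^{-i(t-t')\omega(|D|)}F(t')\,dt'\Big\|_{L^2(W')}\lesssim\|F\|_{L^2(1/W)} .$$

*The same holds for the integral over $t'>t$.*

*Proof.* Replacing both weights by $(W+W'+W_0)/3$, we may assume that $W=W'$ and that $1/W$ is locally bounded. Test functions are then dense in $L^2(1/W)$.

Insert a factor $e^{-\eta(t-t')}$, apply Plancherel's theorem in time, and let $\eta\downarrow0$. It then suffices to show, for $f,g\in C_c^\infty$ and $\mathrm{Im}\,\tau>0$, that

$$J(\tau)=\int\frac{h\,\hat f\,\overline{\hat g}}{\omega(|\xi|)-\tau}\,d\xi\qquad\text{satisfies}\qquad|J(\tau)|\lesssim\|f\|_{L^2(1/W)}\|g\|_{L^2(1/W)}. \tag{13}$$

In the variable $\omega$, the function $J$ is the Cauchy integral of a Lipschitz, rapidly decreasing density. It is continuous up to the real axis and vanishes at infinity. By the maximum principle we need only treat its boundary values at real $\tau\ne0$.

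Polar coordinates centered at $x$ give $\int W(y)|x-y|^{-2}dy\lesssim[W]$. Schur's test therefore gives

$$\int\frac{|\hat f|^2}{|\xi|}\,d\xi=C\iint\frac{f(x)\overline{f(y)}}{|x-y|^2}\,dx\,dy\lesssim\|f\|_{L^2(1/W)}^2 .$$

So any part of the multiplier in (13) that is $O(1/k)$, where $k=|\xi|$, obeys the required bound. By (6) this settles the case $\tau<0$.

Let $\tau=\omega(k_0)>0$. Choose a smooth $\chi$ supported in $[1/2,2]$ and equal to 1 on $[3/4,3/2]$. On the support of $1-\chi(k/k_0)$ we have $|\omega(k)-\tau|\gtrsim k\langle k\rangle$, so this part is again $O(1/k)$. The remaining part is

$$\frac{\chi(k/k_0)\,h}{\omega(k)-\tau-i0}=m(\xi)\,\frac{k_0}{k^2-k_0^2-i0},\qquad m=\frac{\chi(k/k_0)\,h(\xi)\,(k+k_0)}{k_0\int_0^1\omega'\big(k_0+y(k-k_0)\big)dy}.$$

By (6), $|\partial^\beta m|\lesssim k_0^{-|\beta|}$ uniformly in $k_0$. The kernel of $m(D)$ is thus bounded by a constant times $L(x)=k_0^3\langle k_0x\rangle^{-4}$. By the Cauchy–Schwarz inequality,

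$$\|m(D)v\|_{L^2(W)}\lesssim\|v\|_{L^2(\widetilde W)},\qquad \widetilde W=W+L*W .$$

The weight $\widetilde W$ is radial, with $\widetilde W\ge W$ and $[\widetilde W]\le(1+\|L\|_1)[W]\lesssim1$. Applying (12) with $\widetilde W$ proves (13).

The case $t'>t$ follows by complex conjugation and time reversal. ∎

Adding the two cases with $h=\langle\xi\rangle$ bounds the composition of $f\mapsto W^{1/2}\langle D\rangle^{1/2}e^{-it\omega}f$ with its adjoint. Hence

$$\|e^{-it\omega}f\|_{L^2(W)}\lesssim\|f\|_{H^{-1/2}},\qquad\Big\|\int e^{it\omega}F(t)\,dt\Big\|_{H^{1/2}}\lesssim\|F\|_{L^2(1/W)}. \tag{14}$$

### 3.3 The nonlinear equations

Define

$$\|U\|_X=\sum_{|\gamma|\le12}\sup_{W\in\mathcal W}\|\Gamma^\gamma U\|_{L^2(W)}+\sum_{|\gamma|\le6}\|(\Gamma^\gamma U)^*\|_*,\qquad \mathcal N_W(F)^2=\sum_{|\gamma|\le12}\|\Gamma^\gamma F\|^2_{L^2(1/W)} .$$

Let $X$ be the Banach space of functions with finite norm for which $\Gamma^\gamma U$ is continuous when $|\gamma|\le6$. For $t_0\in[-\infty,\infty]$, $f\in Y$ and a given source $F$, put

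$$z(t)=e^{-itH}\Big(f+\int_{t_0}^te^{it'H}BF(t')\,dt'\Big). \tag{15}$$

Since $B$ maps $H^{1/2}$ to $H^{-1/2}$, (14) gives, for every interval $I$,

$$\Big\|\int_Ie^{it'H}BF\,dt'\Big\|_Y\lesssim\mathcal N_W(1_IF). \tag{16}$$

If $\mathcal N_W(F)<\infty$, it follows that $e^{itH}z(t)$ is continuous in $Y$ and has limits as $t\to\pm\infty$. We claim also that

$$\|Az\|_X\lesssim\|f\|_Y+\mathcal N_W(F). \tag{17}$$

To see this, commute the $\Gamma$'s through and decompose into branches. The weighted $L^2$ norms are bounded by (14) and Lemma 2, because $A\Pi_\nu B$ has order 1. The suprema are bounded by (16) and Sobolev embedding. The $L^p$ norms of the free term are bounded by Lemma 1.

For the $L^p$ norms of the source term we use the argument of Christ and Kiselev [13]. Take $f=0$ and $\mathcal N_W(F)=1$. Bisect the time axis repeatedly, so that level $n$ consists of $2^n$ intervals $I$ with $\mathcal N_W(1_IF)^2=2^{-n}$. For $|\gamma|\le6$ let

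$$u_I=\Gamma^\gamma Ae^{-itH}\int_Ie^{it'H}BF\,dt' .$$

Lemma 1 and (16) give $\|u_I^*\|_*\lesssim2^{-n/2}$. Up to a set on which $F=0$, the interval between $t_0$ and $t$ is a disjoint union of at most two intervals from each level. Therefore

$$(\Gamma^\gamma Az)^*\le2\sum_{n\ge0}\Big(\sum_{I\text{ of level }n}(u_I^*)^p\Big)^{1/p}.$$

After multiplication by $r$, the $L^p$ norm of the right side is $\lesssim\sum_n2^{n/p-n/2}<\infty$. This proves (17).

We next estimate the nonlinearity (5). If $\|U\|_X,\|V\|_X\le1$, there is a $W\in\mathcal W$ such that

$$\mathcal N_W\big(F(U)-F(V)\big)\lesssim(\|U\|_X+\|V\|_X)\,\|U-V\|_X. \tag{18}$$

Indeed, by Taylor's formula and the Leibniz rule, each term of $\Gamma^\gamma(F(U)-F(V))$ contains a factor derived from $U-V$ and at least one factor derived from $U$ or $V$. At most one factor carries more than six $\Gamma$'s, and the others are bounded. Each term is thus at most

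$$C\,|\Gamma^\beta U_1|\,|\Gamma^{\beta'}U_2|,\qquad|\beta|\le6,\quad|\beta'|\le12,$$

where one of $U_1,U_2$ is $U-V$ and the other is $U$ or $V$.

Take $W$ to be the average of $W_0$ and the finitely many nonzero functions $(\Gamma^\beta U_1)^*/\|U_1\|_X$. Then $W\in\mathcal W$ and $|\Gamma^\beta U_1|\lesssim\|U_1\|_XW$. The $L^2(1/W)$ norm of each term is therefore $\lesssim\|U_1\|_X\|\Gamma^{\beta'}U_2\|_{L^2(W)}$, which proves (18).

These estimates lead to the first main result.

**Theorem 1.** *Let $N\ge1$ and $m_j,n_j>0$, and let $(g_{jl})$ be positive definite. There are $\varepsilon_0,C>0$ with the following property. Let $t_0\in[-\infty,\infty]$, and let $f\in Y$ have norm $\varepsilon\le\varepsilon_0$. Then (2) has a global, nowhere vanishing solution of the form (3), with $z\in C(\mathbb R;Y)$ and $e^{itH}z(t)\to f$ in $Y$ as $t\to t_0$. It satisfies:*

*(i) Linear theory holds uniformly in time:*
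$$\sup_t\|z(t)-e^{-itH}f\|_Y\le C\varepsilon^2 .$$

*(ii) The sounds become free. There are $f_\pm\in Y$ such that*
$$\Big\|z(t)-\sum_\nu e^{-it\omega_\nu(|D|)}\Pi_\nu f_\pm\Big\|_Y\to0\qquad(t\to\pm\infty).$$

*(iii) As $t\to\pm\infty$, $e^{i\mu_jt}\Psi_j\to\sqrt{n_j}$ uniformly in space. The free sounds carry all the energy: $E=\sum_\nu\|\Pi_\nu f_\pm\|_2^2$.*

*For finite $t_0$ the solution is unique among those with $z\in C(\mathbb R;Y)$. For $t_0=\pm\infty$ it is unique among those that also satisfy $\|z(0)\|_Y\le2\varepsilon_0$.*

*Proof.* Map a real $U\in X$ to $\mathrm{Re}\,Az$, where $z$ is given by (15) with source $F(U)$. By (17) and (18), this is a contraction on a fixed small ball of $X$ whenever $\|f\|_Y\le2\varepsilon_0$ and $\varepsilon_0$ is small. The fixed point has $\|U\|_X\lesssim\varepsilon$, and $\mathcal N_W(F(U))\lesssim\varepsilon^2$ for some $W\in\mathcal W$. Now (16) gives (i) and (ii).

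Put $a=M^{-1/2}\,\mathrm{Re}\,z$ and $b=|D|^{-1}\,\mathrm{Im}\,z$. In three dimensions $\|(1+|\xi|^{-1})\hat z\|_1\lesssim\|z\|_{H^2}$, so both fields are bounded and vanish at infinity. They solve (4). Hence (3) solves (2) and has no zeros. The same inequality, together with (ii) and (11), gives $\|a\|_\infty+\|b\|_\infty\to0$. With (8) and conservation of energy, this proves (iii).

Let two solutions with $z\in C(\mathbb R;Y)$ agree at a finite time. For each of them $\partial_t(e^{i\mu_jt}\Psi_j)$ is continuous in $L^2$, so their difference lies in $L^2$. Both are bounded on compact time intervals, and Gronwall's inequality for the $L^2$ norm of the difference shows that they coincide.

In particular, a solution with $\|z(0)\|_Y\le2\varepsilon_0$ is the one constructed from time 0, and its $U$ lies in the contraction ball. It satisfies (15) with $t_0=\pm\infty$ and $f=f_\pm$. Uniqueness of the fixed point completes the proof. ∎

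By (i), the energy of each sound changes by at most $O(\varepsilon^3)$ over the whole evolution. A sound that is absent from $f$ never acquires more than $O(\varepsilon^4)$.

## 4 Conversion between first sound and second sound

Theorem 1 with $t_0=-\infty$ defines the scattering map $S:f_-\mapsto f_+$. We now ask when an incoming wave on one branch leaves entirely on that branch. Let $N=2$ and $g_{12}\ne0$, since otherwise the two condensates evolve separately.

The eigenvalues of $M(k)$ are then simple, and both entries of each eigenvector are nonzero. Write $\omega,s,c,\Pi$ for the incoming branch and $e(k)$ for its smooth real unit eigenvector. Tildes denote the other branch.

Let $F^{(2)}$ be the quadratic part of (5). The proof of (18) applies to $F^{(2)}$, and it also gives $\mathcal N_W(F(U)-F^{(2)}(U))\lesssim\|U\|_X^3$. For incoming data $\varepsilon f$ we have $U=\varepsilon U_0+O(\varepsilon^2)$ in $X$, where $U_0=\mathrm{Re}\,Ae^{-itH}f$. Hence, in $Y$,

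$$S(\varepsilon f)=\varepsilon f+\varepsilon^2f_2+O(\varepsilon^3),\qquad f_2=\int_{\mathbb R}e^{itH}BF^{(2)}(U_0)\,dt. \tag{19}$$

Take $\hat f(\xi)=\varphi(\xi)e(|\xi|)$. The free fields $a$ and $b$ are the real parts of waves with amplitudes $\varphi e/s$ and $-i\varphi e/|\xi|$. Consider the term of $F^{(2)}$ that contains $\varphi(\xi)\overline{\varphi(\eta)}$. It has wave vector $\zeta=\xi-\eta$. Put

$$w_j=\alpha_je_j(|\xi|)e_j(|\eta|),\qquad\cos\vartheta=\frac{\xi\cdot\eta}{|\xi||\eta|},\qquad s_\xi=s(|\xi|).$$

By (5), the coefficients of this term in $F_{1,j}$ and $F_{2,j}$ are, respectively,

$$-\frac i2\,w_j\cos\vartheta\Big(\frac{|\xi|}{s_\xi}-\frac{|\eta|}{s_\eta}\Big),\qquad-\frac12\Big(w_j\cos\vartheta+\frac{(Gw)_j-\kappa_j^2(\xi\cdot\eta)w_j}{s_\xi s_\eta}\Big).$$

Its coefficient in $\tilde e\cdot BF^{(2)}$ is therefore $-\frac i2|\zeta|\,\mathcal V$, where $\mathcal V$ is the real function

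$$\mathcal V=\sum_j\tilde e_j(|\zeta|)\Big\{w_j\cos\vartheta\Big[1+\frac{\tilde s(|\zeta|)}{|\zeta|}\Big(\frac{|\xi|}{s_\xi}-\frac{|\eta|}{s_\eta}\Big)\Big]+\frac{(Gw)_j-\kappa_j^2(\xi\cdot\eta)w_j}{s_\xi s_\eta}\Big\}. \tag{20}$$

The process is resonant when

$$\Phi=\tilde\omega(|\zeta|)-\omega(|\xi|)+\omega(|\eta|)=0 .$$

Fix $\eta$ with $k=|\eta|$ so large that $\omega'(k)>\tilde c$. For small $|\zeta|$, the phase $\Phi$ is negative when $\zeta$ is parallel to $\eta$ and positive when it is antiparallel. Resonances thus exist with arbitrarily small $\zeta\neq0$. At these points $\nabla_\xi\Phi\ne0$, because the two group speeds differ.

Let $\zeta\to0$ along the resonances. Then $(|\xi|-|\eta|)/|\zeta|\to\tilde c/\omega'(k)$. Using $G\tilde e(0)=\tilde c^2\tilde e(0)$, we find that $\mathcal V$ tends to

$$\mathcal V_0(k)=\sum_j\alpha_j\tilde e_j(0)e_j(k)^2\Big\{\frac{\tilde c^2\,(k/s)'}{\omega'}+\frac{s^2-\kappa_j^2k^2+\tilde c^2}{s^2}\Big\}.$$

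Next let $k\to\infty$. Since $k/s$ is analytic in $k^{-2}$, we have $s^2(k/s)'/\omega'=O(k^{-2})$. The eigenvalue equation gives $(s^2-\kappa_j^2k^2)e_j=(Ge)_j$. With $e^\infty=\lim e(k)$ we obtain

$$\Lambda:=\lim_{k\to\infty}s^2\mathcal V_0=\sum_j\alpha_j\tilde e_j(0)\,e_j^\infty\big((Ge^\infty)_j+\tilde c^2e_j^\infty\big). \tag{21}$$

If $m_1\ne m_2$, then $e^\infty$ is an eigenvector of $K^2$, so it lies along a coordinate axis, say the $j$th. Hence

$$\Lambda=\alpha_j\tilde e_j(0)(G_{jj}+\tilde c^2)\ne0 .$$

If $m_1=m_2=m$, then $e$ is a constant eigenvector of $G$, and we may take $\tilde e=(-e_2,e_1)$. Hence

$$\Lambda=(c^2+\tilde c^2)\,e_1e_2\,(\alpha_2e_2-\alpha_1e_1).$$

This vanishes exactly when $e$ is parallel to $(\sqrt{n_1},\sqrt{n_2})$. The matrix $G$ maps that vector to $(\mu_1\sqrt{n_1},\mu_2\sqrt{n_2})/m$, so it is an eigenvector exactly when $\mu_1=\mu_2$. Thus $\Lambda=0$ if and only if

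$$m_1=m_2,\qquad(g_{11}-g_{12})n_1=(g_{22}-g_{12})n_2,\qquad e\parallel(\sqrt{n_1},\sqrt{n_2}). \tag{22}$$

Suppose that (22) fails. Then there is a resonant point $(\xi_0,\eta_0)$ with $0<|\zeta_0|\ll|\eta_0|$ at which $\mathcal V\ne0$ and $\nabla_\xi\Phi\ne0$. Choose nonnegative smooth bumps $\varphi_1,\varphi_2,\varphi_3$, positive at $\xi_0,\eta_0,\zeta_0$ respectively, with radii much smaller than $|\zeta_0|$. Take $\varphi=\varphi_1+\varphi_2$, and pair $\hat f_2$ with $\varphi_3\tilde e$.

Only the product $\varphi_1(\xi)\varphi_2(\eta)$ at wave vector $\xi-\eta$ contributes. All other terms have wave vectors near $0$, near $-\zeta_0$, or of length about $2|\eta_0|$. Since $\nabla\Phi\ne0$ on the support, the coarea formula and Fourier inversion evaluate the time integral in (19). The pairing is a nonzero constant times

$$\int_{\Phi=0}|\zeta|\,\mathcal V\,\varphi_1(\xi)\varphi_2(\eta)\varphi_3(\xi-\eta)\,\frac{d\Sigma}{|\nabla\Phi|},$$

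where $d\Sigma$ is surface measure. For small bumps $\mathcal V$ has a fixed sign on the support, so the integral is not zero. Hence $\tilde\Pi f_2\ne0$.

Suppose instead that (22) holds. Then $z=\Pi z$ means $\alpha_1a_1=\alpha_2a_2$ and $\alpha_1b_1=\alpha_2b_2$. We have $\sum_l\alpha_jG_{jl}/(2\alpha_l)=\kappa_j\mu_j$, which is now independent of $j$. By (5), both $\alpha_jF_{1,j}$ and $\alpha_jF_{2,j}$ are then independent of $j$, so $BF=\Pi BF$. The iteration in Theorem 1 never leaves the incoming branch.

We have proved the second main result.

**Theorem 2.** *Consider a miscible two-component BEC with $g_{12}\ne0$, and fix one of its two sounds.*

*(i) If (22) holds, every small incoming wave of this sound remains purely of this sound for all time.*

*(ii) If (22) fails, there is an incoming wave $f=\Pi f$, with $\hat f$ smooth and compactly supported, such that the outgoing energy of the other sound is*
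$$\|\tilde\Pi S(\varepsilon f)\|_2^2=C_f\,\varepsilon^4+O(\varepsilon^5),\qquad C_f>0 .$$

At most one of the two sounds can satisfy (22). The error $\varepsilon^2$ in Theorem 1(i) is therefore optimal for every coupled binary mixture. Under condition (1), the out-of-phase sound can always generate the in-phase sound, and the in-phase sound stays pure if and only if $m_1=m_2$.

## 5 Summary

We studied first and second sound in the coupled GP equations, keeping the quantum pressure and all nonlinear terms. In every miscible mixture in three dimensions, small disturbances resolve into free sounds, and every small free wave is the asymptote of a unique small solution. The two sounds of a coupled binary mixture are never both exactly independent. One of them stays pure precisely under condition (22), and otherwise the converted energy can be of order $\varepsilon^4$.

These results concern a uniform mixture at rest in mean-field theory, and they give no rate of convergence in time. We did not optimize the number of derivatives, and for one component far fewer suffice [5]. A steady counterflow breaks the rotational symmetry on which the proof relies, and is not covered here.
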